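\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}

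\title{Chevalley involutions and visible actions\\
on Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\numberwithin{equation}{section}

\begin{abstract}
A theorem of T.~Kobayashi says that every symmetric subgroup $H$ of a
semisimple Lie group $G$ acts strongly visibly on a Hermitian symmetric
space $D=G/K$. The anti-holomorphic involution required by the theorem
was originally found through the classification of symmetric pairs.

We give a short proof that uses no classification. The involution is
always a Chevalley involution, and the slice is a flat totally geodesic
submanifold that meets every $H$-orbit in $D$.

One construction covers classical and exceptional groups, holomorphic
and anti-holomorphic pairs, and reducible spaces, whether or not the
involutions defining $H$ and $K$ commute.
\end{abstract}

\setcounter{tocdepth}{1}
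\tableofcontents

\section{Introduction and main results}

Let $D$ be a connected complex manifold, and $H$ a Lie group acting on it
by biholomorphic maps. The following notion is due to Kobayashi
\cite[Definition~3.3.1]{K05}.

\begin{definition}\label{def:visible}
The action is called \textbf{strongly visible} if one can find a
non-empty $H$-invariant open set $D'\subset D$, a submanifold
$S\subset D'$ (a \textbf{slice}), and an anti-holomorphic diffeomorphism
$\sigma$ of $D'$ such that
\begin{align}
& D'=H\cdot S, \label{eqn:V1}\\
& \sigma(s)=s \quad\text{for all } s\in S, \label{eqn:V2}\\
& \sigma(H\cdot x)=H\cdot x \quad\text{for all } x\in D'. \label{eqn:V3}
\end{align}
\end{definition}

This is the geometric hypothesis behind a large family of
multiplicity-free theorems \cite{K05,K07}. Its basic examples come from
\textit{symmetric pairs} $(G,H)$, for which $H$ is an open subgroup of the
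fixed point group of an involutive automorphism $\tau$ of $G$. Our purpose
is to give a simple proof of the main theorem of \cite{K07}.

Let us call an involutive automorphism of a real semisimple Lie algebra
$\fg$ a \textit{Chevalley involution} if its complex linear extension is
$-\id$ on some Cartan subalgebra of $\fg_\C$.

\begin{theorem}\label{thm:H}
Let $D=G/K$ be a Hermitian symmetric space of a semisimple Lie group $G$,
and $(G,H)$ a symmetric pair with involution $\tau$. Then $H$ acts strongly
visibly on $D$.

Moreover, we can take $D'=D$, a closed, flat, totally geodesic slice $S$,
and an involution $\sigma$ induced by a Chevalley involution of $\fg$ that
commutes with $\tau$.
\end{theorem}

The assertion about Chevalley involutions is a small addition to
\cite{K07}, where involutions of other kinds also occur.
Since $G$ need not be simple, we may take for $\tau$ the exchange of the
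two factors of $G\times G$. This gives the results of \cite{K07} on
diagonal actions:

\begin{corollary}
If $D_1$ and $D_2$ are Hermitian symmetric spaces of the same semisimple
Lie group $G$, then $G$ acts strongly visibly on $D_1\times D_2$. This
applies in particular to $D\times D$ and $D\times\overline{D}$.
\end{corollary}

We also recover the companion theorem of \cite{K07}:

\begin{theorem}\label{thm:N}
A maximal unipotent subgroup of $G$ acts strongly visibly on any Hermitian
symmetric space $G/K$ of non-compact type.
\end{theorem}

As in \cite{K07}, the problem is to find an involution of $\fg$ that
commutes with $\tau$, reverses the complex structure, and fixes a maximal
abelian subspace of the normal space to an $H$-orbit. In \cite{K07} this is
done case by case. We do it for compact $G$ first. There one is free to
move the base point into a Cartan subalgebra attached to $H$, and then a
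Chevalley involution of this Cartan subalgebra has all three properties.
The result propagates along the slice to every base point, and the
non-compact case follows by duality. Chevalley involutions have been used
for related purposes in \cite{Ad,AP,AV,Ta}; Section~\ref{sec:comments}
describes what we owe to earlier work.

Section~\ref{sec:prelim} collects the textbook facts that we use and
reduces Theorem~\ref{thm:H} to a statement on Lie algebras. That statement
is proved in Section~\ref{sec:cpt} for compact groups and in
Section~\ref{sec:noncpt} for non-compact ones. Theorem~\ref{thm:N} is
deduced in Section~\ref{sec:N}.

\numberwithin{equation}{subsection}

\section{Preliminary results}\label{sec:prelim}

\subsection{Hermitian symmetric spaces and symmetric pairs}
\label{subsec:setting}

If $\varphi$ is an involution of a vector space $W$, then $W^{\pm\varphi}$
denote its $(\pm1)$-eigenspaces. The Killing form of $\fg$ is denoted by
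$B$, and the Lie algebra of $H$ by $\fh=\fg^\tau$.

We use the standard realization of $D$ as an adjoint orbit in $\fg$
(see \cite[Ch.~VIII]{He}). A point $Z\in D$ determines the involution
\[
   \theta=\theta_Z:=e^{\pi\ad Z}
\]
and the decomposition $\fg=\fk+\fp$ into its $(\pm1)$-eigenspaces. Here
$\fk$ is the centralizer of $Z$, and $\ad Z|_\fp$ is the complex structure
of $T_ZD\simeq\fp$. Note that
\begin{equation}\label{eqn:comm}
\text{an automorphism $\sigma$ of $\fg$ with $\sigma Z=-Z$ commutes with
$\theta_Z$,}
\end{equation}
because $\sigma\theta\sigma^{-1}=e^{-\pi\ad Z}=\theta^{-1}=\theta$.

When $D'=D$, the conditions \eqref{eqn:V1}--\eqref{eqn:V3} pass from the
identity component of $H$ to $H$. We may therefore assume that
$G=\Int(\fg)$ and that $H$ is the identity component of $G^\tau$. Then the
stabilizer $K$ of $Z$ is compact, and every automorphism of $\fg$ lifts
to $G$.

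The sum of the compact simple ideals of $\fg$ is $\tau$-stable, and so is
the sum of the non-compact ones. The groups $G$, $H$ and the space $D$ are
direct products accordingly, and Theorem~\ref{thm:H} for the two factors
implies it for the product. So we assume from now on that $\fg$ either is
compact or has no compact ideal. In the second case each $\theta_Z$ is a
Cartan involution. We give $D$ the invariant metric defined by $-B|_\fp$
in the first case and by $B|_\fp$ in the second.

For $Z\in D$, we put
\begin{equation}\label{eqn:m}
  \fl:=\fh\cap\fk,\qquad
  V=V_Z:=\fg^{-\tau}\cap\fp,\qquad
  \fm:=\fl+V.
\end{equation}
We do not assume that $\tau$ and $\theta$ commute. In any case
$[\fl,V]\subset V$ and $[V,V]\subset\fl$, so $\fm$ is a $\theta$-stable
subalgebra with $\fm^\theta=\fl$ and $\fm^{-\theta}=V$.

\subsection{Three classical facts}

\begin{fact}[{\cite[Ch.~V, Lemma~6.3 and Theorem~6.4]{He}}]\label{fact:conj}
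Let $\fm$ be the Lie algebra of a compact Lie group. Its maximal abelian
subalgebras are conjugate under $\Int(\fm)$. If $\rho$ is an involutive
automorphism of $\fm$, then the maximal abelian subspaces of $\fm^{-\rho}$
are conjugate under the group generated by $e^{\ad X}$, $X\in\fm^\rho$.
\end{fact}

The center of $\fm$ splits off, so it is enough to know this for
semisimple $\fm$.

\begin{fact}[{isomorphism theorem, \cite[Theorem~2.108]{Kn}}]\label{fact:iso}
Let $\ft_\C$ be a Cartan subalgebra of a complex semisimple Lie algebra
$\fg_\C$. For each simple root $\alpha$, let $E_\alpha$ and $F_\alpha$ be
non-zero root vectors for $\alpha$ and $-\alpha$. These vectors generate
$\fg_\C$, and there is an automorphism of $\fg_\C$ that is $-\id$ on
$\ft_\C$ and sends each $E_\alpha$ to $F_\alpha$.
\end{fact}

\begin{fact}[{\cite[Theorem~6.16]{Kn}}]\label{fact:cartan}
Let $\tau$ be an involutive automorphism and $\theta$ a Cartan involution
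of a real semisimple Lie algebra $\fg$. Then some $\Int(\fg)$-conjugate of
$\theta$ commutes with $\tau$.
\end{fact}

\subsection{Slices and stability of $H$-orbits}

The first lemma is the well-known decomposition $G=HAK$
\cite{FJ,Her,Ma}. We include the usual geodesic argument.

\begin{lemma}\label{lem:HAK}
Let $Z\in D$, let $\fa$ be a maximal abelian subspace of $V_Z$, and put
$A:=\exp\fa$. Then $S:=A\cdot Z$ is a closed, flat, totally geodesic
submanifold of $D$, and $D=H\cdot S$.
\end{lemma}

\begin{proof}
The closure of $A$ is a connected abelian group on which $\tau$ and
$\theta$ act by inversion. Its Lie algebra is an abelian subspace of $V$
containing $\fa$, so $A$ is closed. As $K$ is compact, the orbits $S$ and
$H\cdot Z$ are closed submanifolds. The former is flat and totally geodesic
because $\fa$ is an abelian subspace of $\fp$.

Let $x\in D$. After moving $x$ by an element of $H$, we may assume that
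$Z$ is a point of $H\cdot Z$ nearest to $x$. A shortest geodesic from $Z$
to $x$ is then normal to $H\cdot Z$. Thus $x=\exp(X)\cdot Z$ with $X\in\fp$
and $B(X,\fh)=0$, that is, with $X\in V$. Apply Fact~\ref{fact:conj} to the
involution $\theta$ of $\fm$ (or of $\fl+\sqrt{-1}\,V$, if $\fg$ is
non-compact). It gives $X=\Ad(l)X'$ with $l\in H\cap K$ and $X'\in\fa$.
Hence $x=l\exp(X')\cdot Z\in H\cdot S$.
\end{proof}

\begin{definition}
A pair $(\sigma,\fa)$ is \textbf{admissible at} $Z\in D$ if
\begin{align}
& \text{$\sigma$ is a Chevalley involution of $\fg$ and
        $\sigma\tau=\tau\sigma$,} \label{eqn:A1}\\
& \sigma Z=-Z, \label{eqn:A2}\\
& \text{$\fa$ is a maximal abelian subspace of $V_Z$ and
        $\sigma|_\fa=\id$.} \label{eqn:A3}
\end{align}
\end{definition}

The next lemma is Kobayashi's criterion \cite[\S2.2, \S4.4]{K07}.

\begin{lemma}\label{lem:crit}
If there is an admissible pair at some point of $D$, then the conclusions
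of Theorem~\ref{thm:H} hold.
\end{lemma}

\begin{proof}
Let $(\sigma,\fa)$ be admissible at $Z$, and take $S$ as in
Lemma~\ref{lem:HAK}. The lift of $\sigma$ to $G$ preserves $H$ and $K$ and
fixes $A$ pointwise. So $g\cdot Z\mapsto\sigma(g)\cdot Z$ is a well-defined
involution of $D$, and it sends $h\cdot s$ to $\sigma(h)\cdot s$ for
$h\in H$, $s\in S$. Together with $D=H\cdot S$, this gives
\eqref{eqn:V1}--\eqref{eqn:V3}. The differential of this involution at $Z$
is $\sigma|_\fp$, which anti-commutes with $\ad Z$ by \eqref{eqn:A2}. By
equivariance, the involution is anti-holomorphic everywhere.
\end{proof}

\section{Visible actions on compact $G/K$}\label{sec:cpt}

In this section $\fg$ is compact, so that $B$ is negative definite.

\subsection{Existence of admissible pairs}

By Lemma~\ref{lem:crit}, the compact case of Theorem~\ref{thm:H} is a
consequence of:

\begin{lemma}\label{lem:key}
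There is an admissible pair at every point of $D$.
\end{lemma}

One point would be enough for the compact case. We shall need all of them
in Section~\ref{sec:noncpt}. The proof takes the next three subsections,
throughout which
\[
 \fb \text{ is a maximal abelian subalgebra of }\fh,\qquad
 \ft:=\{X\in\fg:[X,\fb]=0\}.
\]

\subsection{A Chevalley involution commuting with $\tau$}

The following construction is standard; compare \cite[\S3]{Ad}.

\begin{lemma}\label{lem:chev}
The subalgebra $\ft$ is maximal abelian in $\fg$, and $\fg$ has an
involutive automorphism $\sigma$ with $\sigma|_\ft=-\id$ and
$\sigma\tau=\tau\sigma$.
\end{lemma}

\begin{proof}
We have $\ft=\fb+\ft^{-\tau}$, so
$[\ft,\ft]=[\ft^{-\tau},\ft^{-\tau}]\subset\ft^\tau=\fb$. Also
$B([\ft,\ft],\fb)=B(\ft,[\ft,\fb])=0$. Hence $\ft$ is abelian, and it is
maximal abelian because it is the centralizer of $\fb$.

For the same reason, no root of $(\fg_\C,\ft_\C)$ vanishes on $\fb$. We
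define the positive roots by a generic element of $\sqrt{-1}\,\fb$, so that
$\tau$ permutes the simple roots. Choose non-zero simple root vectors with
\begin{equation}\label{eqn:pin}
    \tau E_\alpha=\pm E_{\tau\alpha}.
\end{equation}
This is automatic if $\tau\alpha=\alpha$; otherwise choose one of the two
vectors and let the other be its image under $\tau$.

Let a bar denote the conjugation of $\fg_\C$ with respect to $\fg$. Then
$\overline{E_\alpha}$ is a root vector for $-\alpha$.
Fact~\ref{fact:iso} gives an automorphism $\sigma$ of $\fg_\C$ with
$\sigma|_\ft=-\id$ and $\sigma E_\alpha=\overline{E_\alpha}$. The vector
$\sigma\overline{E_\alpha}$ is a multiple of $E_\alpha$, and applying
$\sigma$ to the non-zero element $[E_\alpha,\overline{E_\alpha}]$ of
$\ft_\C$ shows that it equals $E_\alpha$. Thus $\sigma$ exchanges the
generators $E_\alpha$ and $\overline{E_\alpha}$. On these generators, and
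hence on $\fg_\C$, it has square $\id$, it commutes with the bar, and by
\eqref{eqn:pin} it commutes with $\tau$. In particular it preserves $\fg$.
\end{proof}

\subsection{Base points in $\ft$}

The next lemma replaces the case-by-case rank computations of \cite{K07}.

\begin{lemma}\label{lem:rank}
Let $\sigma$ be any involution as in Lemma~\ref{lem:chev}, and let
$Z\in D\cap\ft$. Then every maximal abelian subspace $\fa$ of $V^\sigma$ is
maximal abelian in $V=V_Z$. Consequently $(\sigma,\fa)$ is admissible
at $Z$.
\end{lemma}

\begin{proof}
Since $\sigma Z=-Z$, the involution $\sigma$ commutes with $\theta$ by
\eqref{eqn:comm}. It also commutes with $\tau$, so it preserves the spaces
\eqref{eqn:m}. Thus $\rho:=\sigma\theta$ is an involution of $\fm$, with
\[
   \fm^{\rho}=\fl^{\sigma}+V^{-\sigma},\qquad
   \fm^{-\rho}=\fl^{-\sigma}+V^{\sigma}.
\]
From $Z\in\ft$ we get $\ft\subset\fk$, whence $\ft\cap\fm=\ft\cap\fl=\fb$.
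So $\fb$ lies in $\fm^{-\rho}$ and is its own centralizer in $\fm$. By
Fact~\ref{fact:conj}, \textit{every} maximal abelian subspace of
$\fm^{-\rho}$ is its own centralizer in $\fm$. Choose one, say $\fc$, that
contains $\fa$.

Let $\fz$ be the centralizer of $\fa$ in $\fm$. It is stable under $\sigma$
and $\theta$, and $\fz\cap V^\sigma=\fa$. It remains to show that any
$Y\in\fz\cap V^{-\sigma}$ is zero. We have
$\fc\subset\fz\cap\fm^{-\rho}=(\fz\cap\fl^{-\sigma})+\fa$, and therefore
\[
   [\fc,Y]\subset[\fz\cap\fl^{-\sigma},Y]\subset\fz\cap V^\sigma=\fa .
\]
On the other hand, $B([\fc,Y],\fa)=B(\fc,[Y,\fa])=0$. Hence $[\fc,Y]=0$,
which forces $Y\in\fc\subset\fm^{-\rho}$. But $Y\in\fm^\rho$, so $Y=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

The adjoint orbit $D$ meets $\ft$ by Fact~\ref{fact:conj}. So
Lemmas~\ref{lem:chev} and~\ref{lem:rank} give an admissible pair
$(\sigma,\fa)$ at some point $Z$.

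The same pair is admissible at $Z':=\Ad(a)Z$ for every $a\in A=\exp\fa$.
Indeed, $\sigma(a)=a$ gives $\sigma Z'=-Z'$. The centralizer
$\fz_\fg(\fa)$ of $\fa$ in $\fg$ is $\theta_Z$-stable, and $\Ad(a)$ is
trivial on it. Therefore $\theta_{Z'}=\Ad(a)\theta_Z\Ad(a)^{-1}$ agrees
with $\theta_Z$ on $\fz_\fg(\fa)$, and
\[
   \fz_\fg(\fa)\cap V_{Z'}=\fz_\fg(\fa)\cap V_Z=\fa .
\]
This is \eqref{eqn:A3} at $Z'$.

For $h\in H$, the automorphism $\Ad(h)$ commutes with $\tau$. Hence the
pair $(\Ad(h)\sigma\Ad(h)^{-1},\Ad(h)\fa)$ is admissible at $\Ad(ha)Z$. By
Lemma~\ref{lem:HAK}, every point of $D$ has this form.
\qed

\begin{example}
Let $Sp(n)\subset SU(2n)$ act on the Grassmannian $Gr_p(\C^{2n})$, with
$\tau X=J\overline{X}J^{-1}$ for the standard real symplectic matrix $J$.
We may take for $\ft$ the diagonal matrices in $\mathfrak{su}(2n)$, and for
$\sigma$ the entrywise complex conjugation. Lemma~\ref{lem:rank} applies at
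every coordinate $p$-plane. For odd $p$, this is one of the two families
with non-commuting involutions that need a separate treatment in
\cite[\S4.3]{K07}. Here the parity of $p$ plays no role.
\end{example}

\section{Visible actions on non-compact $G/K$}\label{sec:noncpt}

Now suppose that $\fg$ has no compact ideal. By Fact~\ref{fact:cartan},
there is a point $Z\in D$ such that $\theta_Z$ commutes with $\tau$.

\begin{lemma}\label{lem:noncpt}
If $\theta_Z$ commutes with $\tau$, then there is an admissible pair
at $Z$.
\end{lemma}

\begin{proof}
The compact real form $\fu:=\fk+\sqrt{-1}\,\fp$ of $\fg_\C$ is
$\tau$-stable and contains $Z$. The adjoint orbit of $Z$ in $\fu$ is the
compact Hermitian symmetric space dual to $D$, and for this space the role
of $V_Z$ is played by $\sqrt{-1}\,V_Z$. Lemma~\ref{lem:key} gives a pair
$(\sigma,\sqrt{-1}\,\fa)$ for $\fu$ that is admissible at $Z$. Extend
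$\sigma$ complex linearly. By \eqref{eqn:comm} it preserves $\fk$ and
$\sqrt{-1}\,\fp$, hence also $\fg=\fk+\fp$. The pair $(\sigma|_\fg,\fa)$
satisfies \eqref{eqn:A1}--\eqref{eqn:A3}.
\end{proof}

In view of Lemma~\ref{lem:crit} and the reductions of
Subsection~\ref{subsec:setting}, Theorem~\ref{thm:H} is now proved in full.
\qed

\section{Visible actions of unipotent subgroups}\label{sec:N}

Once $\sigma$ is available, the argument is that of \cite[\S5]{K07}.

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Compact ideals of $\fg$ act trivially on $D$ and can be discarded. Fix
$Z\in D$ and apply Lemma~\ref{lem:noncpt} with $\tau=\theta_Z$. We obtain an
involution $\sigma$ with $\sigma Z=-Z$ that fixes pointwise a maximal
abelian subspace $\fa$ of $\fp$. Maximal unipotent subgroups are conjugate,
so it suffices to treat the group $N$ of an Iwasawa decomposition $G=NAK$
with $A=\exp\fa$. Then $D=N\cdot S$ for $S=A\cdot Z$. Moreover
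$\sigma(N)=N$, because $\sigma$ preserves each root space of $\fa$. The
proof of Lemma~\ref{lem:crit} now applies with $N$ in place of $H$.
\end{proof}

\section{Relation to earlier work}\label{sec:comments}

Theorems~\ref{thm:H} and~\ref{thm:N}, the form of the slice, and the
criterion in Lemma~\ref{lem:crit} are Kobayashi's \cite{K07}. For $H=K$ and
a bounded symmetric domain, the involution had been found by Faraut and
Thomas \cite{FT}, using the classification (see \cite[Example~5.4]{Ak}).
For general $H$, the existence proof in \cite{K07} has the following parts:
\begin{enumerate}
\renewcommand{\labelenumi}{\theenumi)}
\item the choice $\sigma=\tau\theta$ for anti-holomorphic $\tau$;
\item tables for $H=K$ and for nine classical families of holomorphic type;
\item an argument with $\epsilon$-families for ten exceptional pairs;
\item matrix computations for the two compact families in which $\tau$ and
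      $\theta$ cannot be made to commute;
\item separate arguments for diagonal actions on products.
\end{enumerate}
All five are replaced by Sections~\ref{sec:cpt} and~\ref{sec:noncpt}.
Duality is also used in \cite{K07}, but from the non-compact to the compact
side, where it reaches only commuting involutions. In the opposite
direction nothing is left out.

Lemma~\ref{lem:chev} is not new. It is the Lie algebra form of the
fundamental Chevalley involution of Adams \cite{Ad}, who attributes the
simply connected case to Vogan \cite[Ch.~I, \S7]{BW}. Adams shows by Cayley
transforms that this involution sends each semisimple element to a
conjugate of its inverse. Lemma~\ref{lem:rank} is a close relative of that
result, for the pair $(\fm,\fl)$. For $\tau=\theta$, the existence of a
$\sigma$-fixed maximal abelian subspace can also be read off from
Harish-Chandra's strongly orthogonal roots
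\cite[Ch.~VIII, Proposition~7.4]{He}. Our argument needs neither tool. Its
contribution is the observation that, at a base point in $\ft$, this one
involution satisfies Kobayashi's criterion for every $\tau$, and that all
other cases follow from this.

Finally, Chevalley (or Weyl) involutions are a known source of
orbit-preserving maps on spherical spaces; see Akhiezer--Vinberg \cite{AV}
and Akhiezer--P\"uttmann \cite{AP}. Tanaka \cite{Ta} proved that a compact
real form acts strongly visibly on a smooth complex spherical variety.
Combined with the sphericity of a compact Hermitian symmetric space under
$H_\C$, this gives another route to strong visibility for compact $G$. The
proof above uses nothing from the theory of spherical varieties, and it
treats non-compact groups as well.

\end{document}
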